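\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{axioms}[lem]{Axioms}
\newtheorem{facts}[lem]{Recollections}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\op}{\mathrm{op}}
\newcommand{\uhom}{\underline{\Hom}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sp}{\mathbf{Sp}^{\Sigma}}
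\newcommand{\Ho}{\mathbf{H}_{\Gamma\mathcal M}}
\newcommand{\Sm}{\mathrm{Sm}/k}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\nis}{\mathsf{nis}}
\newcommand{\veff}{\mathsf{veff}}
\newcommand{\veffr}{\mathsf{veffr}}
\newcommand{\fr}{\mathsf{fr}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}[1]{\mathbb{P}^{\wedge #1}}

\begin{document}

\title{Framed motivic $\Gamma$-spaces without framed motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha, Panin and {\O}stv{\ae}r proved that special framed motivic $\Gamma$-spaces model connective motivic spectra over an infinite perfect field.
We give a short proof which bypasses the theory of framed motives, and with it the cancellation and cone theorems.
The $\Gamma$-space of a spectrum $\cc E$ is the restriction to smooth schemes of an enriched model for $A\mapsto\Omega^\infty(\cc E\wedge A)$.
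A telescope supplies the framed transfers without changing any homotopy type.
Strict homotopy invariance of framed presheaves is used once, to compare morphisms.
We show that it too can be avoided if the cancellation axiom is formulated with Nisnevich derived mapping objects.
\end{abstract}

\maketitle
\thispagestyle{empty}
\pagestyle{plain}

\section{Introduction}
\label{section:introduction}

By work of Segal \cite{S} and Bousfield--Friedlander \cite{BF}, every connective spectrum $E$ comes from a $\Gamma$-space.
One can write this $\Gamma$-space down at once: it sends a finite pointed set $K$ to $\Omega^\infty(E\wedge K)$.
In particular, there is no need to know the Barratt--Priddy--Quillen theorem beforehand.
\vspace{0.1in}

Garkusha, Panin and {\O}stv{\ae}r \cite{GPO} established a motivic version of this result.
Their proof goes through the theory of framed motives \cite{GP1,GP5}, whose central theorem is a motivic counterpart of Barratt--Priddy--Quillen.
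The purpose of this paper is to show that the direct route is open in the motivic setting as well.
One needs a model for $A\mapsto\Omega^\infty(\cc E\wedge A)$ which is strictly enriched and carries a strict action of framed correspondences.
The small object argument provides the first property, and a telescope the second.
The axioms of \cite{GPO} can then be read off from standard properties of the stable motivic homotopy category $\SH(k)$.
\vspace{0.1in}

Let us recall the setting.
Write $\M$ for the category of pointed simplicial Nisnevich sheaves on $\Sm$, and $\M^{\fr}$ for the category of such sheaves equipped with an extension to Voevodsky's category $\Fr_+(k)$ of framed correspondences \cite{Voe}.
The finite pointed sets and the sheaves $U_+$, $U\in\Sm$, span full $\M$-enriched subcategories $\Gamma^{\op}$ and $\Sm_+$ of $\M$.
A {\it framed motivic $\Gamma$-space\/} is an $\M$-functor
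$$
\cc X\colon\Gamma^{\op}\boxtimes\Sm_+\longrightarrow\M^{\fr}.
$$
It is extended to simplicial objects by evaluating degreewise and taking the diagonal.
Let $\G\in\Delta^{\op}\Sm_+$ be the mapping cone of the unit section $\pt_+\to\G_{m+}$.
Then $\cc X$ has associated $S^1$-spectra and an associated $(S^1,\G)$-bispectrum
$$
\cc X(\bb S,B)=\{\cc X(S^i,B)\}_{i\geq0}\quad(B\in\Delta^{\op}\Sm_+),
\qquad
\cc X_{S^1,\G}=\{\cc X(S^i,\G^{\wedge j})\}_{i,j\geq0},
$$
whose structure maps are induced degreewise by the enrichment.

\begin{axioms}[\cite{GPO}]
\label{axioms}
One calls $\cc X$ {\it special\/} if it has the following properties for all $U\in\Sm$.
\begin{enumerate}
\item
The spaces $\cc X(0_+,U)$ and $\cc X(n_+,\emptyset)$ are points, and the Segal maps $\cc X(n_+,U)\to\cc X(1_+,U)^{\times n}$ are local equivalences.
\item
The framed presheaves $V\mapsto\pi_n\cc X(\bb S,U)(V)$ are $\bb A^1$-invariant, radditive and $\sigma$-stable.
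\item
(Cancellation) The maps $\cc X(\bb S,\G^{\wedge j}\times U)\to\uhom(\G,\cc X(\bb S,\G^{\wedge j+1}\times U))$, $j\geq0$, are stable local equivalences.
\item
The map $\cc X(\bb S,U\times\bb A^1)\to\cc X(\bb S,U)$ is a stable local equivalence.
\item
The functor $\cc X(\bb S,-)$ carries elementary Nisnevich squares to homotopy cartesian squares for the stable local model structure.
\end{enumerate}
A special $\cc X$ is {\it very effective}, respectively {\it very special}, if it satisfies (6), respectively (7).
\begin{enumerate}
\setcounter{enumi}{5}
\item
The spectrum $|\cc X(\bb S,\G\times U)(\widehat\Delta^\bullet_{L/k})|$ is contractible for all $U$ and all finitely generated fields $L/k$.
\item
The sheaf of monoids $\pi_0^{\nis}\cc X(1_+,U)$ is a sheaf of abelian groups for all $U$.
\end{enumerate}
\end{axioms}

\begin{rem}
\label{conventions}
A presheaf is radditive if it turns finite disjoint unions into products.
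It is $\sigma$-stable if the correspondences $\sigma_V\in\Fr_1(V,V)$, recalled in \S\ref{section:framings}, act as the identity.
The scheme $\widehat\Delta^n_{L/k}$ is the algebraic $n$-simplex over $L$, semilocalized at its vertices.
In (3) the functor $\uhom(\G,-)$ has its sectionwise homotopy invariant meaning, that is, the spaces involved are first made sectionwise Kan.
Thus for a motivic $S^1$-spectrum $Y$ we have
\begin{equation}
\label{equation:contraction}
\pi_n\uhom(\G,Y)(V)=\ker\bigl(1^*\colon\pi_nY(V\times\G_m)\longrightarrow\pi_nY(V)\bigr).
\end{equation}
\end{rem}

Let $\SH_{\nis}(k)$ be the homotopy category of bispectra for the stable local model structure, in which $\bb A^1$ is not contracted.
The category $\SH^{\fr}_{\nis}(k)$ of framed bispectra is by definition a full subcategory of it \cite[Section~2]{GP5}.
So the homotopy category introduced in \cite{GPO} can be described as follows.

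\begin{dfn}
The objects of $\Ho^{\fr}(k)$ are the special framed motivic $\Gamma$-spaces, and
$$
\Ho^{\fr}(k)(\cc X,\cc Y)=\SH_{\nis}(k)(\cc X_{S^1,\G},\cc Y_{S^1,\G}).
$$
The very effective objects span the full subcategory $\Ho^{\veffr}(k)$.
\end{dfn}

Here is the main theorem of \cite{GPO}, with a new formula for the quasi-inverse.
In it, $R$ is the fibrant replacement functor constructed in Lemma~\ref{replacement}.

\begin{thm}
\label{theorem:main}
Let $k$ be an infinite perfect field.
Then $\cc X\mapsto\cc X_{S^1,\G}$ is an equivalence of categories
$$
\Ho^{\fr}(k)\overset{\simeq}{\longrightarrow}\SH(k)_{\geq0}.
$$
A quasi-inverse sends a connective spectrum, represented by a cofibrant symmetric bispectrum $\cc E$, to the very special framed motivic $\Gamma$-space
\begin{equation}
\label{equation:formula}
\cc X^{\cc E}(K,U)=\colim_n\uhom\bigl(\PP n,R(\cc E\wedge K\wedge U_+\wedge T^n)_{0,0}\bigr).
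\end{equation}
\end{thm}

The same formula serves for the two companion results of \cite{GPO}.

\begin{cor}
\label{corollary:companions}
Let $k$ be an infinite perfect field.
\begin{enumerate}
\item[(a)]
The equivalence of Theorem~\ref{theorem:main} restricts to an equivalence $\Ho^{\veffr}(k)\simeq\SH^{\veff}(k)$.
\item[(b)]
Up to local equivalence, the spaces $\Omega^\infty_{S^1}\Omega^\infty_{\G}\cc E$ with $\cc E\in\SH(k)$ are exactly the spaces $\cc X(1_+,\pt)$ with $\cc X$ very special.
\end{enumerate}
\end{cor}

\subsection*{Guide to the paper.}
In \S\ref{section:framings} we list the results to be quoted and construct $\cc X^{\cc E}$.
Theorem~\ref{theorem:main} is proved in \S\ref{section:proof}.
The last section is not needed for that proof.
There we deduce Corollary~\ref{corollary:companions} and show that a derived form of the cancellation axiom forces $\bb A^1$-locality.

\subsection*{Notation.}
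The following symbols are fixed.
\vspace{0.08in}

\begin{tabular}{l|l}
$k$, $\pt$ & a field, infinite and perfect unless stated otherwise; $\mathrm{Spec}(k)$\\
$\Sm$ & smooth separated $k$-schemes of finite type\\
$\PP n$, $T^n$ & smash powers of $(\bb P^1,\infty)$ and of $T=\bb A^1/(\bb A^1\smallsetminus0)$\\
$\Sigma^{p,q}$, $\Sigma^n$ & suspension by $S^{p-q}\wedge\G^{\wedge q}$ and by $S^n$\\
$\Sp$ & symmetric $(S^1,\G)$-bispectra in $\M$\\
$[-,-]$ & morphisms in $\SH(k)$; we omit $\Sigma^\infty$ from the notation\\
$Y^f$ & stable local fibrant replacement of a motivic $S^1$-spectrum $Y$
\end{tabular}

\subsection*{Relations to other works.}
In \cite{GPO}, essential surjectivity is deduced from the description of $\SH(k)$ by framed spectral functors \cite[Section~6]{GP5}.
That description rests on the main theorems of \cite{GP1}, hence on the cancellation theorem \cite{AGP}, the cone theorem \cite{GNP}, and strict homotopy invariance \cite{GP4}.
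Our proof of essential surjectivity uses none of these.
For full faithfulness \cite{GPO} relies on the equivalence $\SH^{\fr}_{\nis}(k)\simeq\SH(k)$ of \cite{GP5}.
We prove what is needed from strict homotopy invariance alone; the first step of this argument is taken from \cite[Section~2]{GP5}.
What we give up is the geometric nature of the quasi-inverse in \cite{GPO}, which is assembled from the spaces $C_*\Fr(-)$.
The two quasi-inverses are necessarily isomorphic, but we do not reprove the computation of infinite loop spaces by $C_*\Fr$ in \cite{GP1}.
Nor do we reprove the recognition principle of \cite{EHKSY}, where morphisms are required to respect transfers.
Linear analogues of motivic $\Gamma$-spaces are studied in \cite{Bonart}.

The tools we combine are known.
Lemma~\ref{replacement} is the enriched small object argument; see \cite{DRO1} and \cite[Chapter~13]{Riehl}.
Enriched functors as models for motivic spectra go back to \cite{DRO2}.
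The telescope in Lemma~\ref{framing} is Voevodsky's formula for stable framed correspondences with a functor inserted.
Its closest precedents are the spaces $\Fr^E(X)$ of Garkusha--Neshitov \cite{GN}, and the observation of Garkusha--Panin that stabilization turns $T$-spectra into framed spectra; see \cite[Section~3]{GN}.
The point here is to form the telescope {\it after\/} stable fibrant replacement.
It is then homotopically constant, and nothing has to be computed.

\section{Framed motivic $\Gamma$-spaces from enriched functors}
\label{section:framings}

We give $\M$ the motivic model structure of Morel--Voevodsky \cite{MV}.
It is monoidal and its cofibrations are the monomorphisms, so every object is cofibrant.
Apart from general facts about local and stable model structures, the proof of Theorem~\ref{theorem:main} quotes the following results.

\begin{facts}
\label{facts}
\leavevmode
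\begin{enumerate}
\item[(A)]
{\it Symmetric spectra\/} \cite[Sections~8--10]{H}, \cite{J}.
With its stable model structure, $\Sp$ is a locally presentable, cofibrantly generated $\M$-model category.
Its fibrant objects are the levelwise fibrant $\Omega$-bispectra, and stable equivalences between them are sectionwise equivalences in each level.
Forgetting the symmetric group actions on fibrant objects identifies its homotopy category with $\SH(k)$.
Smashing with $S^1$, with $\G$, or with $T\simeq S^1\wedge\G$ is a Quillen equivalence.

\item[(B)]
{\it Segal's theorem\/} \cite{S}, \cite[Section~4]{BF}.
The spectrum $G(\bb S)$ of an ordinary $\Gamma$-space $G$ is connective.
If the Segal maps of $G$ are weak equivalences and $\pi_0G(1_+)$ is a group, then $G(\bb S)$ is an $\Omega$-spectrum after levelwise fibrant replacement.

\item[(C)]
{\it Morel's connectivity theorem\/} \cite{Mor}, in the form \cite[Theorem~2.3]{Hoy}.
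Let $\SH(k)_{\geq0}$ be generated under homotopy colimits and extensions by the spectra $\Sigma^{p,q}U_+$ with $p\geq q$.
Then $\cc E$ lies in $\SH(k)_{\geq0}$ if and only if the Nisnevich sheaves associated with $V\mapsto[\Sigma^{p,q}V_+,\cc E]$ vanish for $p<q$.

\item[(D)]
{\it Voevodsky's lemma\/} \cite{Voe}, \cite[Section~3]{GP1}.
The morphism sets of $\Fr_+(k)$ are the wedges over $m\geq0$ of the pointed sets
$$
\Fr_m(V',V)=\Hom_{\M}(V'_+\wedge\PP m,T^m\wedge V_+).
$$
If $\alpha$ has level $m$ and $\beta$ has level $n$, then $\beta\circ\alpha=(T^m\wedge\beta)(\alpha\wedge\PP n)$.
The correspondence $\id_X\times\alpha$ is $X_+\wedge\alpha$.
The correspondence $\sigma_V$ is the smash product of $V_+$ with the canonical motivic equivalence $\sigma\colon\PP1\to T$.

\item[(E)]
{\it Strict homotopy invariance\/} \cite[Theorem~1.1]{GP4}, completed in characteristic $2$ by \cite{DP}.
If $P$ is an $\bb A^1$-invariant, radditive, $\sigma$-stable framed presheaf of abelian groups, then the presheaves $H^p_{\nis}(-,P_{\nis})$, $p\geq0$, are $\bb A^1$-invariant.
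\end{enumerate}
Only (E) requires $k$ to be perfect.
In the proof of Theorem~\ref{theorem:main} it enters only through Lemma~\ref{morphisms}.
\end{facts}

An $\M$-functor $F$ between categories tensored over $\M$ has natural, associative and unital {\it assembly maps\/} $F(A)\wedge B\to F(A\wedge B)$ for $B\in\M$, and $\M$-natural transformations commute with them.
Such a functor preserves zero morphisms, so $F(*)=*$.

\begin{lem}
\label{replacement}
There are an $\M$-functor $R\colon\Sp\to\Sp$ with fibrant values and an $\M$-natural stable equivalence $\rho\colon\id\to R$.
\end{lem}
\begin{proof}
Let $\{C_\gamma\to D_\gamma\}$ be a set of generating trivial cofibrations, and write $\M(-,-)$ for the enriched Hom-objects of $\Sp$.
Define $R_1\cc F$ by the pushout
$$
\xymatrix{
\bigvee_\gamma C_\gamma\wedge\M(C_\gamma,\cc F)\ar[r]\ar[d]&\cc F\ar[d]\\
\bigvee_\gamma D_\gamma\wedge\M(C_\gamma,\cc F)\ar[r]&R_1\cc F.
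}
$$
This is a diagram of $\M$-functors of $\cc F$.
The left map is a trivial cofibration because every motivic space is cofibrant; hence so is the right map.
Every morphism $C_\gamma\to\cc F$ extends to a morphism $D_\gamma\to R_1\cc F$.
Choose a regular cardinal $\kappa$ such that all $C_\gamma$ are $\kappa$-presentable, and let $R$ be the $\kappa$-fold iterate of $R_1$, with colimits at limit ordinals.
A morphism $C_\gamma\to R\cc F$ factors through some stage and extends over $D_\gamma$ at the next one.
Thus $R\cc F$ is fibrant.
\end{proof}

Next we add transfers.
Recall the enrichment of $\M^{\fr}$: an $l$-simplex of $\M(A,B)(X)$ is a morphism of framed motivic spaces $A\to B(X\times-)^{\Delta[l]}$.

\begin{lem}
\label{framing}
For every $\M$-functor $F\colon\M\to\M$, the formula
$$
F^{\fr}(A)=\colim_n\uhom(\PP n,F(A\wedge T^n))
$$
defines an $\M$-functor $F^{\fr}\colon\M\to\M^{\fr}$.
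The map $\eta\colon F\to F^{\fr}$ from the term $n=0$ is $\M$-natural, and $\sigma_V^*\circ\eta=\eta$ on sections over every $V\in\Sm$.
\end{lem}
\begin{proof}
Put $F_n=F(A\wedge T^n)$.
Assembly gives maps
$$
\ell_m\colon T^m\wedge F_n\longrightarrow F_{m+n},
\qquad
r\colon F_n\wedge T\longrightarrow F_{n+1},
$$
where $\ell_m$ inserts the new factors $T$ before the old ones and $r$ inserts the new factor after them.
By naturality and associativity of assembly,
\begin{equation}
\label{equation:bimodule}
\ell_m(T^m\wedge\ell_{m'})=\ell_{m+m'},
\qquad
\ell_m(T^m\wedge r)=r(\ell_m\wedge T).
\end{equation}

We work in one simplicial degree at a time.
A section of the $n$th term over $V$ is then a map of sheaves $s\colon V_+\wedge\PP n\to F_n$, and the transition map of the colimit is $s\mapsto r(s\wedge\sigma)$.
For $\alpha\in\Fr_m(V',V)$ let $\alpha^*s$ be the composite
$$
V'_+\wedge\PP m\wedge\PP n
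\xrightarrow{\alpha\wedge\id}T^m\wedge V_+\wedge\PP n
\xrightarrow{\id\wedge s}T^m\wedge F_n
\xrightarrow{\ell_m}F_{m+n}.
$$
It is the base point if $\alpha$ or $s$ is, and for $m=0$ it is the usual restriction of $s$.
The first identity in \eqref{equation:bimodule} and (D) give $(\beta\circ\alpha)^*=\alpha^*\beta^*$.
The second shows that $\alpha^*$ commutes with the transition maps.
Filtered colimits of Nisnevich sheaves are formed sectionwise, so $F^{\fr}(A)$ is a framed motivic space.

On $F_0$ the maps $\ell_1$ and $r$ differ only by the symmetry $T\wedge F_0\cong F_0\wedge T$.
Hence $\sigma_V^*s=r(s\wedge\sigma)$ when $n=0$.
This is the identity $\sigma_V^*\eta=\eta$.

Finally, put $Z=X_+\wedge\Delta[l]_+$.
By assembly, a map $A\wedge Z\to B$ induces maps
$$
F(A\wedge T^n)\longrightarrow\uhom(Z,F(B\wedge T^n))
$$
which commute with $r$ and the $\ell_m$.
Compatibility with $r$ yields a map $F^{\fr}(A)\to F^{\fr}(B)(X\times-)^{\Delta[l]}$.
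Compatibility with the $\ell_m$ says that it intertwines $\alpha^*$ and $(\id_X\times\alpha)^*$.
These maps respect composition and identities, because $F$ is an $\M$-functor, and on the terms $n=0$ they are the enrichment of $F$.
\end{proof}

\begin{dfn}
\label{construction}
Given a cofibrant $\cc E\in\Sp$, define the $\M$-functor
$$
Q\colon\M\longrightarrow\M,\qquad Q(A)=R(\cc E\wedge A)_{0,0},
$$
and put $\cc X^{\cc E}(K,U)=Q^{\fr}(K\wedge U_+)$.
This is formula \eqref{equation:formula}.
Since $(K,U)\mapsto K\wedge U_+$ is an $\M$-functor, $\cc X^{\cc E}$ is a framed motivic $\Gamma$-space.
It is functorial in $\cc E$.
\end{dfn}

\begin{lem}
\label{propertiesQ}
The functor $Q$ has the following properties.
\begin{enumerate}
\item[(i)]
Its values are fibrant, and $\pi_nQ(A)(V)=[\Sigma^nV_+,\cc E\wedge A]$ for $n\geq0$.
\item[(ii)]
It takes motivic equivalences to sectionwise equivalences, homotopy pushout squares to sectionwise homotopy pullback squares, and finite wedges to products up to sectionwise equivalence.
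\item[(iii)]
If $B$ is $S^1$, $\G$ or $T^n$, then $Q(A)\to\uhom(B,Q(A\wedge B))$ is a sectionwise equivalence.
\item[(iv)]
The map $\eta\colon Q(A)\to Q^{\fr}(A)$ is a sectionwise equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
The space $Q(A)$ is fibrant by (A), and $Q(A)(V)$ is the derived mapping space from $V_+$ to $\cc E\wedge A$ in the stable model category $\Sp$.
As $\cc E\wedge-$ is a left Quillen functor, (i) and (ii) follow.

The map in (iii) is level $(0,0)$ of the adjoint assembly map
$$
R(\cc E\wedge A)\longrightarrow\uhom(B,R(\cc E\wedge A\wedge B)).
$$
Since $\rho$ is $\M$-natural, precomposing with $\rho$ gives the derived unit of the Quillen equivalence $-\wedge B$ at $\cc E\wedge A$.
So the displayed map is a stable equivalence between fibrant objects, which proves (iii).

Because $Q(A\wedge T^n)$ is fibrant, restriction along the motivic equivalence $\PP n\to T^n$ turns (iii) into a sectionwise equivalence $Q(A)\to\uhom(\PP n,Q(A\wedge T^n))$.
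This is the composite of the first $n$ transition maps.
Passing to the colimit gives (iv).
\end{proof}

\section{Special framed motivic $\Gamma$-spaces and connective spectra}
\label{section:proof}

Fix a cofibrant $\cc E\in\Sp$, and let $Q$ be as in Definition~\ref{construction}.
By Lemma~\ref{propertiesQ} the $S^1$-spectrum $Q(\bb S\wedge A)=\{Q(S^i\wedge A)\}_i$ is sectionwise an $\Omega$-spectrum, and
\begin{equation}
\label{equation:groups}
\pi_nQ(\bb S\wedge A)(V)=[\Sigma^nV_+,\cc E\wedge A]\qquad\text{for all }n\in\bb Z.
\end{equation}

There are two ways to evaluate $Q$ on $B\in\Delta^{\op}\Sm_+$.
One can regard $B$ as a motivic space and form $Q(B)$, or one can form the diagonal $Q^\delta(B)=\int^lQ(B_l)\wedge\Delta[l]_+$.
The maps
$$
Q(B_l)\wedge\Delta[l]_+\longrightarrow Q(B_l\wedge\Delta[l]_+)\longrightarrow Q(B)
$$
define a natural map $c\colon Q^\delta(B)\to Q(B)$, which is the identity for constant $B$.
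For $C\in\Delta^{\op}\Sm_+$ it intertwines the degreewise assembly map $Q^\delta(B)\wedge C\to Q^\delta(B\wedge C)$ with the assembly map of $Q$.
Indeed, on $Q(B_l)\wedge C_l\wedge\Delta[l]_+$ both composites are assembly followed by $Q$ of the canonical map $B_l\wedge C_l\wedge\Delta[l]_+\to B\wedge C$.
We obtain natural maps of $S^1$-spectra
\begin{equation}
\label{equation:zigzag}
\cc X^{\cc E}(\bb S,B)\overset{\eta}{\longleftarrow}Q^\delta(\bb S\wedge B)\overset{c}{\longrightarrow}Q(\bb S\wedge B),
\end{equation}
compatible with the structure maps in the $\G$-direction.
Here $\eta$ is a sectionwise equivalence in each level, by Lemma~\ref{propertiesQ}(iv) and because diagonals preserve degreewise equivalences.

\begin{lem}
\label{cover}
Let $B=\G^{\wedge j}\wedge U_+$ with $j\geq0$ and $U\in\Sm$.
Then the map $c$ in \eqref{equation:zigzag} is a sectionwise connective cover.
If $\cc E\in\SH(k)_{\geq0}$, it is a stable local equivalence.
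\end{lem}
\begin{proof}
Fix $V\in\Sm$.
The spectrum $Q^\delta(\bb S\wedge B)(V)$ comes from the $\Gamma$-space $K\mapsto Q^\delta(K\wedge B)(V)$, so it is connective.
We show by induction on $j$, for all $U$ at once, that $c$ is bijective on $\pi_n$ for $n\geq0$.

For $j=0$ this $\Gamma$-space satisfies the hypotheses of (B), by Lemma~\ref{propertiesQ}(i),(ii).
So $c$ is a map of $\Omega$-spectra, up to levelwise fibrant replacement, and it is the identity in level zero.

For the inductive step, let $H$ be either of the functors $Q^\delta(\bb S\wedge-)(V)$ and $Q(\bb S\wedge-)(V)$.
With $\Delta[1]$ pointed at $1$, the definition of $\G$ gives a pushout square
$$
\xymatrix{
B\ar[r]\ar[d]&B\wedge\G_{m+}\ar[d]\\
B\wedge\Delta[1]\ar[r]&B\wedge\G.
}
$$
The functor $H$ takes it to a homotopy pushout square of spectra.
For $Q$ this follows from Lemma~\ref{propertiesQ}(ii).
For $Q^\delta$ it suffices to check it in each simplicial degree.
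There the left map is the inclusion of a wedge summand, and $H$ preserves finite wedges up to stable equivalence, again by Lemma~\ref{propertiesQ}(ii).
Now $H(B\wedge\Delta[1])$ is contractible, since $H$ preserves simplicial homotopies, and the top map has a retraction.
Therefore
$$
\pi_nH(B\wedge\G)=\coker\bigl(\pi_nH(B)\longrightarrow\pi_nH(B\wedge\G_{m+})\bigr).
$$
The inductive hypothesis for $U$ and $U\times\G_m$ completes the step.

If $\cc E$ is connective then so is $\cc E\wedge B$, as one sees on the generators of $\SH(k)_{\geq0}$.
By (C) and \eqref{equation:groups}, the negative homotopy sheaves of $Q(\bb S\wedge B)$ vanish.
This proves the last assertion.
\end{proof}

\begin{lem}
\label{recover}
The bispectrum $\{Q(S^i\wedge\G^{\wedge j})\}_{i,j}$ is isomorphic to $\cc E$ in $\SH(k)$, naturally in $\cc E$.
\end{lem}
\begin{proof}
Put $\cc F=R\cc E$.
Let $\cc F[i,j]\in\Sp$ be its shift, with $\cc F[i,j]_{p,q}=\cc F_{i+p,j+q}$ and $\Sigma_p\times\Sigma_q$ permuting the last coordinates.
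It is fibrant by (A).
There are the usual maps of symmetric bispectra
$$
\cc F[i,j]\wedge S^1\longrightarrow\cc F[i+1,j],
\qquad
\cc F[i,j]\wedge\G\longrightarrow\cc F[i,j+1].
$$
In level $(p,q)$ they are the structure maps of $\cc F$, followed by the permutation which moves the new coordinate in front of the preceding $p$, respectively $q$, coordinates.
They make $\{\cc F[i,j]\}_{i,j}$ a bispectrum object in $\Sp$ whose level $(0,0)$ is the underlying bispectrum of $\cc F$.

The map $\rho\colon\cc E\to\cc F[0,0]$ extends to a map of bispectrum objects
$$
\lambda_{i,j}\colon\cc E\wedge S^i\wedge\G^{\wedge j}\longrightarrow\cc F[i,j].
$$
The adjoint of $\lambda_{i,j}$ is $\rho$ followed by $\cc F\to\uhom(S^i\wedge\G^{\wedge j},\cc F[i,j])$, and the latter is a level equivalence because $\cc F$ is fibrant.
Since $-\wedge S^i\wedge\G^{\wedge j}$ is a Quillen equivalence, $\lambda_{i,j}$ is a stable equivalence.
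As $R$ and $\rho$ are enriched, we get maps of bispectra
$$
Q(S^i\wedge\G^{\wedge j})\xrightarrow{R\lambda}R(\cc F[i,j])_{0,0}\overset{\rho}{\longleftarrow}\cc F[i,j]_{0,0}=\cc F_{i,j}.
$$
For each $(i,j)$, both are level $(0,0)$ of a stable equivalence between fibrant objects.
Hence both are sectionwise equivalences.
\end{proof}

The last lemma concerns an arbitrary special framed motivic $\Gamma$-space.
Recall that a motivic $S^1$-spectrum $Y$ is {\it $\bb A^1$-local\/} if $Y^f(V)\to Y^f(V\times\bb A^1)$ is a stable equivalence for all $V\in\Sm$.

\begin{lem}
\label{morphisms}
If $\cc X$ is special, then $\cc X_{S^1,\G}$ lies in $\SH(k)_{\geq0}$, and the map
$$
\SH_{\nis}(k)(\cc Z,\cc X_{S^1,\G})\longrightarrow\SH(k)(\cc Z,\cc X_{S^1,\G})
$$
is bijective for every bispectrum $\cc Z$.
\end{lem}
\begin{proof}
Put $Y_j=\cc X(\bb S,\G^{\wedge j})$.
By (B) this presheaf of spectra is sectionwise connective, so it is built from cells $\Sigma^nV_+$ with $n\geq0$.
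The layer filtration presents $\cc X_{S^1,\G}$ as $\hocolim_j\Sigma^{-j,-j}\Sigma^\infty_{\G}Y_j$ in $\SH(k)$.
Hence $\cc X_{S^1,\G}$ is connective.

By Axiom (2) and (E), the homotopy sheaves of $Y=\cc X(\bb S,U)$ have $\bb A^1$-invariant cohomology.
The descent spectral sequence
$$
H^p_{\nis}(V,\pi_q^{\nis}Y)\Longrightarrow\pi_{q-p}Y^f(V)
$$
is concentrated in $0\leq p\leq\dim V$, and it shows that $Y$ is $\bb A^1$-local.
The $\bb A^1$-local spectra are closed under $\uhom(\G,(-)^f)$.
They are also closed under homotopy colimits, because the spectra $V_+$ are compact in the stable local homotopy category.
In particular $Y_j$, the realization of $l\mapsto\cc X(\bb S,(\G^{\wedge j})_l)$, is $\bb A^1$-local.

By \cite[Theorem~4.12]{H}, a fibrant replacement of $\cc X_{S^1,\G}$ for the stable local model structure on bispectra has $j$th weight
$$
\hocolim_n\uhom(\G^{\wedge n},Y_{j+n}^f).
$$
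These spectra are $\bb A^1$-local, so the replacement is motivically fibrant.
It therefore computes the morphisms into $\cc X_{S^1,\G}$ in both categories.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemma~\ref{morphisms}, $\cc X\mapsto\cc X_{S^1,\G}$ is a fully faithful functor $\Ho^{\fr}(k)\to\SH(k)_{\geq0}$.
Let $\cc E\in\Sp$ be cofibrant and connective.
We check that $\cc X^{\cc E}$ is very special.
\vspace{0.05in}

{\it Axioms\/} (1) {\it and\/} (7).
We have $Q^{\fr}(*)=*$.
The Segal maps are sectionwise equivalences by Lemma~\ref{propertiesQ}(ii),(iv), and $\pi_0\cc X^{\cc E}(1_+,U)(V)$ is the abelian group $[V_+,\cc E\wedge U_+]$.
\vspace{0.05in}

{\it Axiom\/} (2).
By \eqref{equation:groups} and Lemma~\ref{cover}, the presheaf $\pi_n\cc X^{\cc E}(\bb S,U)$ on $\Sm$ is zero for $n<0$ and is $V\mapsto[\Sigma^nV_+,\cc E\wedge U_+]$ for $n\geq0$.
It is thus $\bb A^1$-invariant and radditive.
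It is $\sigma$-stable because $\sigma_V^*\eta=\eta$ and $\eta$ is bijective on homotopy groups.
\vspace{0.05in}

{\it Axiom\/} (3).
For $B=\G^{\wedge j}\wedge U_+$ consider the commutative square
$$
\xymatrix{
Q^\delta(\bb S\wedge B)\ar[r]\ar[d]&\uhom(\G,Q^\delta(\bb S\wedge B\wedge\G))\ar[d]\\
Q(\bb S\wedge B)\ar[r]&\uhom(\G,Q(\bb S\wedge B\wedge\G)).
}
$$
The vertical maps are sectionwise connective covers, by Lemma~\ref{cover} and \eqref{equation:contraction}.
The bottom map is a sectionwise equivalence by Lemma~\ref{propertiesQ}(iii).
So the top map is a sectionwise stable equivalence, and $\eta$ identifies it with the cancellation map of $\cc X^{\cc E}$.
\vspace{0.05in}

{\it Axioms\/} (4) {\it and\/} (5).
By Lemma~\ref{cover} both maps in \eqref{equation:zigzag} are stable local equivalences for $B=U_+$.
So we may check these axioms for $U\mapsto Q(\bb S\wedge U_+)$.
There they hold sectionwise by Lemma~\ref{propertiesQ}(ii), since elementary Nisnevich squares are homotopy pushouts in $\M$.
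\vspace{0.05in}

Finally, take $B=\G^{\wedge j}$, $j\geq0$, in \eqref{equation:zigzag}.
We get maps of bispectra
$$
\cc X^{\cc E}_{S^1,\G}\longleftarrow\{Q^\delta(S^i\wedge\G^{\wedge j})\}_{i,j}\longrightarrow\{Q(S^i\wedge\G^{\wedge j})\}_{i,j}
$$
which are stable local equivalences in each weight.
Together with Lemma~\ref{recover} they give a natural isomorphism $\cc X^{\cc E}_{S^1,\G}\cong\cc E$ in $\SH(k)$.
Hence our fully faithful functor is an equivalence, with quasi-inverse $\cc E\mapsto\cc X^{\cc E}$.
\end{proof}

\section{Further consequences of the axioms}
\label{section:further}

Corollary~\ref{corollary:companions} is deduced from Theorem~\ref{theorem:main} along the lines of \cite{GPO} and \cite[Section~3]{GP5}; we claim no novelty for this step.
It needs two more known results.
\begin{enumerate}
\item[(F)]
Let $Y$ be a motivic $S^1$-spectrum whose homotopy presheaves are framed, $\bb A^1$-invariant, radditive and $\sigma$-stable.
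Then $\uhom(\G,Y)\to\uhom(\G,Y^f)$ is a stable local equivalence \cite[Section~12, Sublemma]{GP1}, and the maps $Y(\widehat\Delta^n_{L/k})\to Y^f(\widehat\Delta^n_{L/k})$ are stable equivalences \cite[Lemma~3.2]{GP5}.
\item[(G)]
A motivically fibrant bispectrum with weights $Y_0,Y_1,\ldots$ is effective if and only if $|Y_j(\widehat\Delta^\bullet_{L/k})|\simeq*$ for all $j\geq1$ and all finitely generated fields $L/k$ \cite[Theorem~4.4]{BaF}.
A spectrum is very effective if and only if it is effective and connective \cite[Section~3]{Bach}.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{corollary:companions}]
Let $\cc X$ be special.
The conclusions of (F) pass to geometric realizations, so they hold for $Y_j=\cc X(\bb S,\G^{\wedge j})$.
These spectra are $\bb A^1$-local by the proof of Lemma~\ref{morphisms}.
With Axiom (3) it follows that the bispectrum $(Y_0^f,Y_1^f,\ldots)$ is motivically fibrant.
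By (F) and (G), $\cc X_{S^1,\G}$ is very effective if and only if
\begin{equation}
\label{equation:effective}
|\cc X(\bb S,\G^{\wedge j})(\widehat\Delta^\bullet_{L/k})|\simeq*\qquad\text{for all }j\geq1\text{ and all }L/k.
\end{equation}

(a)
Axiom (6) implies \eqref{equation:effective}: take $U=(\G^{\wedge j-1})_l$ and realize over $l$.
Conversely, if $\cc E$ is very effective then so is $\cc E\wedge U_+$.
Formula \eqref{equation:formula} shows that $\cc X^{\cc E}(\bb S,\G\times U)\cong\cc X^{\cc E\wedge U_+}(\bb S,\G)$.
Thus \eqref{equation:effective} for the $\Gamma$-spaces $\cc X^{\cc E\wedge U_+}$ gives Axiom (6) for $\cc X^{\cc E}$.

(b)
The spectra $\Sigma^nV_+$, $n\geq0$, are connective, so replacing $\cc E$ by its connective cover does not change $\Omega^\infty_{S^1}\Omega^\infty_{\G}\cc E$.
For connective $\cc E$ this space is $Q(S^0)\simeq\cc X^{\cc E}(1_+,\pt)$.
Conversely, if $\cc X$ is very special then (B) applies to the stalks of $\cc X(-,\pt)$.
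Hence $\cc X(1_+,\pt)$ is locally equivalent to the zeroth space of $Y_0^f$, which is $\Omega^\infty_{S^1}\Omega^\infty_{\G}\cc X_{S^1,\G}$.
\end{proof}

We end by explaining the role of (E).
Consider the following variant of the cancellation axiom.
\begin{enumerate}
\item[($3'$)]
The maps $\cc X(\bb S,\G^{\wedge j}\times U)\to\uhom(\G,\cc X(\bb S,\G^{\wedge j+1}\times U)^f)$ are stable local equivalences for all $U$ and $j\geq0$.
\end{enumerate}
Over an infinite perfect field and in the presence of Axiom (2), it is equivalent to Axiom (3), by (F).
If one starts from ($3'$), then $\bb A^1$-locality has an elementary proof in which transfers play no part.
It uses the familiar fact that multiplication by a square on $\bb P^1$ is $\bb A^1$-homotopic to the identity, which underlies Morel's relation $\langle a^2\rangle=1$.

\begin{thm}
\label{theorem:cancellation}
Let $k$ be any infinite field, and let $\cc X\colon\Gamma^{\op}\boxtimes\Sm_+\to\M$ be an $\M$-functor satisfying {\rm($3'$)}, {\rm(4)} and {\rm(5)}.
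Then $\cc X(\bb S,U)$ is $\bb A^1$-local for every $U\in\Sm$.
\end{thm}
\begin{proof}
We work in the stable local homotopy category of $S^1$-spectra, and put $H(B)=\cc X(\bb S,B\times U)$.
By (4), $H$ identifies $\bb A^1$-homotopic morphisms of smooth schemes.
Choose $a\in k^\times$ with $a^4\neq1$, and let $\mu$ be multiplication by $t=a^2$ on $\bb P^1$.
It is given by $\mathrm{diag}(a,a^{-1})$, a product of elementary matrices, so it is $\bb A^1$-homotopic to the identity.
It preserves the two standard affine lines, and on each of them it is again homotopic to the identity.
By (5) there is a $\mu$-equivariant fibre sequence
$$
\Sigma^{-1}H(\bb P^1)\longrightarrow H(\G_m)\longrightarrow H(\bb A^1)\oplus H(\bb A^1).
$$
Since $\mu-1$ vanishes on the outer terms, $(\mu-1)^2$ vanishes on $H(\G_m)$.
Write $e_u\colon H(\pt)\to H(\G)$ for the map induced by $u\in k^\times$.
Then $e_1=0$, and applying $(\mu-1)^2$ to the point $1$ gives $e_{t^2}=2e_t$.

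Let $W$ be any $S^1$-spectrum.
By ($3'$), every morphism $h\colon W\wedge\G\to H(\G)$ is of the form $b\wedge\G$ followed by assembly, for some $b\colon W\to H(\pt)$.
Its restriction to a point $u$ is therefore $h(u)=e_ub$, and so
\begin{equation}
\label{equation:relation}
h(t^2)=2h(t).
\end{equation}

Now let $x\colon W\wedge\bb A^1_+\to H(\G)$ satisfy $x(0)=0$.
Choose a polynomial $g\colon\G_m\to\bb A^1$ with $g(1)=g(t)=0$ and $g(t^2)=1$.
The pullback of $x$ along $g$ vanishes at $1$, so it extends to a morphism $h$ on $W\wedge\G$.
Then \eqref{equation:relation} reads $x(1)=2x(0)=0$.
Subtracting a constant, we conclude that $x(0)=x(1)$ for every $W$ and every $x\colon W\wedge\bb A^1_+\to H(\G)$.
Apply this, with $W\wedge\bb A^1_+$ in place of $W$, to the pullback of $x$ along the multiplication $\bb A^1\times\bb A^1\to\bb A^1$.
It shows that $x$ is the constant morphism with value $x(0)$.
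Thus $H(\G)$ is $\bb A^1$-local, and so is $H(\pt)\simeq\uhom(\G,H(\G)^f)$.
\end{proof}

\begin{cor}
If {\rm($3'$)} is used in place of Axiom {\rm(3)}, then Theorem~\ref{theorem:main} holds over every infinite field, and its proof does not require {\rm(E)}.
\end{cor}
\begin{proof}
Theorem~\ref{theorem:cancellation} replaces the appeal to (E) in Lemma~\ref{morphisms}.
For connective $\cc E$ and $B=\G^{\wedge j}\wedge U_+$, Lemma~\ref{cover} shows that $Q(\bb S\wedge B)$ is a stable local fibrant replacement of $Q^\delta(\bb S\wedge B)$.
Hence $\cc X^{\cc E}$ satisfies ($3'$) by Lemma~\ref{propertiesQ}(iii).
The rest of the proof is unchanged.
\end{proof}

\end{document}
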